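\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Pail}{\mathit{Pail}}
\newcommand{\Last}{\mathit{Last}}

\begin{document}

\title{A Simple $O(n^{2.5})$-Time Algorithm for\\ Online Topological Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu and Chao that a
topological order of an $n$-vertex directed acyclic graph can be
maintained under edge insertions in $\tilde{O}(n^{2.5})$ total time.
The algorithm repeats a single update rule, has no parameters, and
takes $O(n^{2.5})$ time. Changing one line also recovers the
$O(n^2\log n)$ bound of Bender, Fineman, and Gilbert.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a directed acyclic graph (DAG) with $n$ vertices. A
bijection $T:V\rightarrow[1..n]$ is a topological order of $G$ if
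$T(u)<T(v)$ for every edge $(u,v)$. In online topological ordering,
the $m$ distinct edges of $G$ arrive one by one, and after each
arrival $T$ must be a topological order for the edges received so far.
(A nonempty starting graph is handled by inserting its edges first.)
Liu and Chao~\cite{LC} solved this problem deterministically in
$\tilde{O}(n^{2.5})$ total time,\footnote{Here $\tilde{O}$ hides
logarithmic factors. Their bound is $O(n^{2.5}\log^2 n)$, or
$O(n^{2.5}\log n)$ with a better data structure.} keeping both $T$ and
$T^{-1}$ in arrays. In this paper we give a self-contained proof of
their theorem, with the same explicit arrays and with runtime
$O(n^{2.5})$. It rests on two counting arguments of a few lines each,
Lemmas~\ref{level} and~\ref{jumps}.

\subsection{Related Work}
Marchetti-Spaccamela et al.~\cite{MNR} obtained a total time of
$O(mn)$, and Ajwani et al.~\cite{AFM} obtained $O(n^{2.75})$. Liu and
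Chao~\cite{LC} refined the latter algorithm. They swap vertices
recursively, work with $O(\log n)$ distance scales, and bound the
lengths of the swaps by linear programming duality. Kavitha and
Mathew~\cite{KM} independently reached $O(n^{2.5})$, and Haeupler et
al.~\cite{HKMST} simplified that analysis. Their proof still needs a
two-way search, a reordering step, and a bound on the total distance
that the vertices move. For sparse graphs, Bernstein and
Chechik~\cite{BC} and Bhattacharya and Kulkarni~\cite{BK} gave
randomized algorithms with runtimes $\tilde{O}(m\sqrt{n})$ and
$\tilde{O}(m^{4/3})$. Chen et al.~\cite{CKLMP} detect cycles in
$m^{1+o(1)}$ time, but do not maintain an order.

For dense graphs, the best bound we know of is $O(n^2\log n)$, due to
Bender, Fineman, and Gilbert~\cite{BFG}. Cohen et al.~\cite{CFKR} came
within a logarithmic factor of it by using random labels. The version
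by Bender, Fineman, Gilbert, and Tarjan~\cite[Section~3]{BFGT} is the
simplest earlier proof known to us and the closest to ours. We take
three ideas from it. Vertices carry levels that underestimate their
final positions; $k$ predecessors of level at least $t$ justify the
level $t+k$; and an edge waits in a bucket until its tail reaches a
prescribed level.

What is new here is the update rule and its analysis. The algorithm
of~\cite{BFGT} has one rule for edges that violate the levels and
another for the remaining edges. The second rule groups edges by the
logarithm of their level difference. For each vertex and each scale it
keeps a counter, which is reset at a threshold, and a bound recorded
at the last reset. An edge may be counted several times between
resets, so the proof needs a pigeonhole case analysis to justify the
levels, and then an amortization over resets and scales. Our counters
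never count an edge twice and are never reset, and these steps
disappear.

\section{Algorithm}
We keep an integer \emph{level} $L(y)$ for each vertex $y$, an integer
\emph{key} $K(x,y)$ for each inserted edge $(x,y)$, and a
\emph{counter} $C[y,t]$ for each vertex $y$ and each key value $t$.
All of them start at $0$ and never decrease. The order $T$ lists the
vertices by nondecreasing level. An edge $(x,y)$ is \emph{due} if
$K(x,y)\leq L(x)$.

The whole algorithm is shown in Figure~\ref{algo}. We call one
execution of lines 3--6 a \emph{jump} of the edge $(x,y)$ from $t$.
Thus the $k$th edge into $y$ that jumps from $t$ lands on $t+k$.

\begin{figure}[!ht]
\noindent\hrulefill
\begin{tabbing}
\hspace*{1.5em}\=\hspace*{1.5em}\=\kill
\textsc{Insert}$(u,v)$\\
1\> add the edge $(u,v)$ with $K(u,v):=0$\\
2\> \textbf{while} some edge $(x,y)$ has $K(x,y)\leq L(x)$\\
3\>\> $t:=K(x,y)$\\
4\>\> $C[y,t]:=C[y,t]+1$; \ $k:=C[y,t]$\\
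5\>\> $K(x,y):=t+k$\\
6\>\> $L(y):=\max\{L(y),K(x,y)\}$
\end{tabbing}
\noindent\hrulefill
\caption{The insertion procedure. Any due edge may be chosen in line 2.}
\label{algo}
\end{figure}

\noindent\textbf{The idea behind the algorithm.} The key of an edge is
a level that its head has already reached, so the edge can be ignored
until its tail reaches that level too. If few edges into $y$ jump from
$t$, then little work is spent on the pair $(y,t)$. If many do, then
$y$ has many predecessors beyond position $t$ in the final order. It
is then safe to raise $y$ far above $t$ and to let the later edges
jump far, and no edge can jump far very often.

\section{Data Structures}\label{ds}
We need to find a due edge quickly and to keep $T$ sorted by level.
Lemma~\ref{level}, which depends only on Figure~\ref{algo}, will show
that all keys and levels lie in $[0..n-1]$. The structures below
therefore take $O(n^2)$ space and initialization time.

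\subsection{Main Data Structures}
We store $L$, $K$, $C$, $T$, and $T^{-1}$ in arrays, with $T$
initially arbitrary. One more array holds $\Last[i]$, the number of
vertices of level at most $i$, which is initially $n$. If level $i$ is
occupied, then its last vertex is at position $\Last[i]$.

\subsection{Auxiliary Data Structures}
The due edges are kept in a linked list $Q$. Every other edge $(x,y)$
is kept in the linked list $\Pail[x,K(x,y)]$.

\subsection{Instructions for Data Structures}
\begin{enumerate}
\item[a.] Lines 1--5: A new edge is due and enters $Q$. Line 2 removes
an edge from $Q$, if there is one. After line 5, this edge returns to
$Q$ if it is still due, and enters its pail otherwise. Each of these
operations takes $O(1)$ time.

\item[b.] Line 6: We raise $L(y)$ in unit steps, called
\emph{promotions}. To promote $y$ from $i$ to $i+1$, swap it with the
vertex at position $\Last[i]$ in $T$ and $T^{-1}$, decrement
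$\Last[i]$, and increment $L(y)$. Now $y$ is the first vertex of level
$i+1$, so $T$ is still sorted and $\Last$ is correct. (Batagelj and
Zaver\v{s}nik~\cite{BZ} use this device to keep vertices sorted by
degree.) The edges that become due are exactly those in
$\Pail[y,i+1]$, and we splice this list onto $Q$. A promotion takes
$O(1)$ time.
\end{enumerate}

\section{Correctness}
Fix a topological order $T^*$ of the final graph. It is used only in
the analysis.

\begin{lemma}\label{level}
After initialization and after every jump, $L(y)<T^*(y)\leq n$ for
every vertex $y$, and $K(x,y)\leq L(y)$ for every inserted edge
$(x,y)$.
\end{lemma}
\begin{proof}
The second claim is enforced by lines 1 and 6. We prove the first by
induction on the number of jumps; it holds initially. Consider a jump
that raises $C[y,t]$ to $k$. Every jump increases the key of its edge,
so no edge jumps from $t$ twice. Hence the $k$ jumps counted by
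$C[y,t]$ belong to distinct edges $(x_1,y),\ldots,(x_k,y)$. When
$(x_i,y)$ was chosen for its jump from $t$, it was due, and the
induction hypothesis gives
\[
t\leq L(x_i)<T^*(x_i)<T^*(y).
\]
So $k$ distinct integers lie strictly between $t$ and $T^*(y)$, which
means that $t+k<T^*(y)$. Therefore line 6 preserves $L(y)<T^*(y)$.
\end{proof}

\begin{theorem}\label{correct}
Every call to \textsc{Insert} terminates with $T$ a topological order
of the current graph.
\end{theorem}
\begin{proof}
Each jump increases a key, and keys stay below $n$ by
Lemma~\ref{level}, so the loop ends. At that point no edge is due, and
hence $L(x)<K(x,y)\leq L(y)$ for every edge $(x,y)$. Since $T$ is
sorted by level, $T(x)<T(y)$.
\end{proof}

\section{Runtime}

\subsection{Properties}
\begin{lemma}\label{jumps}
Over all $m$ insertions there are at most $(n^2+m)\sqrt{n}$ jumps.
\end{lemma}
\begin{proof}
By line 4, no two jumps have the same triple $(y,t,k)$. There are
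$n^2$ pairs $(y,t)$, so at most $n^2\sqrt{n}$ jumps have
$k\leq\sqrt{n}$. A jump with $k>\sqrt{n}$ adds more than $\sqrt{n}$ to
a key. Keys stay below $n$, so each edge makes at most $\sqrt{n}$ such
jumps.
\end{proof}

\subsection{Runtime Analysis}
\begin{theorem}\label{main}
Online topological ordering, with $T$ and $T^{-1}$ kept in arrays, can
be solved deterministically in $O(n^{2.5})$ total time and $O(n^2)$
space.
\end{theorem}
\begin{proof}
The algorithm is correct by Theorem~\ref{correct}. By
Section~\ref{ds}, it spends $O(n^2)$ time on initialization and $O(1)$
time per insertion, promotion, and jump. There are $m<n^2$ insertions,
fewer than $n^2$ promotions by Lemma~\ref{level}, and $O(n^{2.5})$
jumps by Lemma~\ref{jumps}.
\end{proof}

\section{Further Discussion}
The proof of the theorem of Liu and Chao is now complete. In this
section we show that the same algorithm reaches the bound
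of~\cite{BFG,BFGT} if its keys are rounded. As in those papers, the
gain comes from powers of two. Let $q$ be the largest power of two
with $q\leq k$, and replace line 5 by
\[
K(x,y):=\mbox{the least multiple of $q$ that is greater than $t$}.
\]
This takes $O(1)$ time, with $q$ read from a precomputed table of size
$n$. The new key lies in $(t,t+k]$. Section~\ref{ds},
Lemma~\ref{level}, and Theorem~\ref{correct} use nothing else about
line 5, so only the number of jumps has to be reconsidered.

\begin{lemma}\label{rounded}
Let $s\geq 1$, and let $b$ be the largest power of two dividing $s$.
With rounded keys, $C[y,s]<2b$ for every vertex $y$ at all times.
\end{lemma}
\begin{proof}
Put $a=s-b$, a nonnegative multiple of $2b$. Keys start at $0$, so an
edge into $y$ whose key equals $s$ has made a jump from some $t\leq a$
into the interval $(a,s]$. Let $k$ and $q$ be the values used in that
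jump. The interval contains no multiple of $2b$, so $q\leq b$. Then
$q$ divides $a$, and a jump from $t<a$ would have landed at or before
$a$. Hence $t=a$. Moreover $k<2q\leq 2b$, so the jump is one of the
first $2b-1$ counted by $C[y,a]$. Thus fewer than $2b$ edges into $y$
ever have key $s$, and each of them jumps from $s$ at most once.
\end{proof}

\begin{theorem}
With rounded keys, the algorithm takes $O(n^2\log n)$ total time.
\end{theorem}
\begin{proof}
The number of jumps is the final sum of all counters. Fix $y$. We have
$C[y,0]<n$, since fewer than $n$ edges enter $y$. Each power of two
$b<n$ is the largest one dividing $s$ for at most $n/b$ values
$s\in[1..n-1]$. By Lemma~\ref{rounded}, the counters $C[y,s]$ for
these values sum to at most $2n$. Summing over $b$ and $y$ gives
$O(n^2\log n)$ jumps. All other work is $O(n^2)$, as in
Theorem~\ref{main}.
\end{proof}

\section{Concluding Remarks}
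One update rule maintains an explicit topological order in
$O(n^{2.5})$ time, and its rounded form does so in $O(n^2\log n)$
time. Both bounds were known; our contribution is the simpler
algorithm and proof. Like the algorithm of~\cite{BFG}, and unlike that
of~\cite{LC}, ours may move vertices that do not lie between the
endpoints of the new edge.

The algorithm also detects the first cycle within the same time
bounds, if it is stopped as soon as a key would become $n$ or more. By
Lemma~\ref{level}, this never happens while the graph is acyclic. It
must happen during the insertion that closes a cycle, because the loop
can end only when the levels increase strictly along every edge.

\end{document}
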